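\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,a4wide,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfJ}{\mathsf{J}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ent}{\mathcal{E}\mathrm{nt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Sharp entropy estimates for population dynamics]{Sharp entropy estimates and $\varGamma$-convergence for measure-valued population dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

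\begin{document}

\begin{abstract}
We study the large-population limit of the Bolker--Pacala--Dieckmann--Law model with bounded measurable rates. Under detailed balance, Hoeksema and Tse proved a liminf-estimate for the energy-dissipation functionals. They deduced that the entropy of the population relative to a Poisson measure following the mean-field equation stays $o(n)$, where $n$ is the system size.

We prove that this entropy stays $O(1)$, with explicit constants, without detailed balance, and for every initial intensity. For Poisson initial data with intensity bounded from below we compute its limit, which shows that the order is optimal. Under detailed balance we extend the estimate to all curves of finite energy-dissipation cost, uniformly in time if the competition is non-degenerate, and we complete the liminf-estimate to $\varGamma$-convergence.
\end{abstract}

\maketitle
\tableofcontents

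\section{Introduction}

Deterministic equations in ecology are meant to describe populations that are large but finite, and one would like to know how much information is lost in passing to them. For the Bolker--Pacala--Dieckmann--Law (BPDL) model \cite{BP,LD}, in which individuals reproduce, disperse and compete, the law of large numbers was proved by Fournier and M\'el\'eard \cite{FM}. The corresponding scaling of correlation functions is studied in \cite{FKK}.

Hoeksema and Tse \cite{HT} treated merely measurable rates under a detailed balance condition. They wrote the forward Kolmogorov equation as a generalized gradient flow, and proved compactness and a liminf-estimate for the functionals in its Energy-Dissipation Principle (EDP). As a consequence they obtained entropic propagation of chaos, without a rate, for initial densities bounded from above and below. The limsup-estimate was left open. Hopping and nonlinear rates were added in \cite{HHT}, again under detailed balance and without a rate. Irreversible versions of the variational approach appear in \cite{Hoe} and, for exchange-driven growth, in \cite{HLS}.

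When the number of particles is fixed, more is known. Bounds of order one on the total relative entropy were obtained in \cite{BZ} for mean-field Gibbs measures, and by Jabin and Wang \cite{JW} for diffusions, using the relative entropy method of Yau \cite{Yau}; see \cite{JM} for lattice reaction-diffusion systems. The quantitative result closest to ours is that of Lim, Lu and Nolen \cite{LLN} for bimolecular reactions, which requires every reaction to conserve the number of particles. The dynamical results \cite{JW,LLN} rest on an exponential moment of a degenerate quadratic statistic. For the BPDL model that moment is in general infinite, since the statistic can grow like the square of the number of particles.

In this work we overcome this obstruction and determine the size of the entropy exactly. We also give a quantitative form of the EDP-convergence of \cite{HT}, and supply the missing recovery sequences.

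\medskip
\paragraph{\textbf{Outline}} The remainder of this section describes the model and states the results. Section \ref{s:fke} proves the entropy estimate for the forward Kolmogorov equation. Section \ref{s:edp} concerns the EDP-functionals, and Section \ref{s:lim} computes the limit of the entropy. The estimates for Poisson measures used throughout are proved in Appendix \ref{s:poisson}.

\subsection{The particle system and its mean-field limit}

Let $\Gamma:=\mathcal M^+(\T)$ be the set of finite non-negative measures on the trait space $\T$. We write $|\nu|:=\nu(\T)$, and $\|\cdot\|$ for the supremum norm.

\begin{assu}\label{a:gen}
The space $\T$ is Polish and $\gamma\in\Gamma$ is non-zero. The mutation kernel $m(y,x)$, the competition kernel $c(x,y)$ and the natural death rate $d(x)$ are non-negative, bounded and measurable. They may depend measurably on time, with bounds uniform in time.
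\end{assu}

Put $m_\nu(x):=\int m(y,x)\,\nu(\dd y)$ and $c_\nu(x):=\int c(x,y)\,\nu(\dd y)$. Given the system size $n\ge1$, we describe a population interchangeably by $\eta=\sum_{i=1}^N\delta_{x_i}$ or by $\mu=\eta/n$. It evolves with generator
\begin{align*}
Q_nF(\eta)&=n\int \big(F(\eta+\delta_x)-F(\eta)\big)\,m_\mu(x)\,\gamma(\dd x)\\
&\quad+\int\big(F(\eta-\delta_x)-F(\eta)\big)\big(d(x)+c_{\mu-\delta_x/n}(x)\big)\,\eta(\dd x).
\end{align*}
The total birth rate is at most $\|m\||\gamma|N$, so the process does not explode. Its law solves
\begin{equation}\label{FKE}\tag{$\mathsf{FKE}_n$}
\partial_t\sfP_t=Q_n^*\sfP_t,
\end{equation}
and by the solution of \eqref{FKE} we mean this law. The mean-field equation is
\begin{equation}\label{MF}\tag{$\mathsf{MF}$}
\partial_t\nu_t=m_{\nu_t}\gamma-(d+c_{\nu_t})\nu_t.
\end{equation}
By Picard iteration, as in \cite[Section 2.2]{HT}, it has a unique solution for each $\nu_0\in\Gamma$. The solution depends continuously on $\nu_0$ in total variation, and $|\nu_t|\le|\nu_0|e^{\|m\||\gamma|t}$. We compare $\sfP_t$ with $\Pi_{n,\nu_t}$, where $\Pi_{n,\nu}$ is the law under which $\eta$ is a Poisson process of intensity $n\nu$.

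\subsection{Gradient-flow formulation}\label{ss:gf}

The setting of \cite{HT} is the following special case.

\begin{assu}\label{a:db}
In addition, $\T$ is compact, the rates do not depend on time, $d=0$, and $c(x,x)=0$ and $m(y,x)=c(x,y)$ for all $x,y\in\T$.
\end{assu}

We recall the variational structure under this assumption, on a time interval $[0,T]$. Let $h(a|b):=a\log(a/b)-a+b$, with $h(0|b)=b$ and $h(a|0)=\infty$ for $a>0$. The entropy $\Ent(\cdot|\cdot)$ of two measures is the integral of $h$ applied to their densities. For four measures on a common space set
\begin{equation}\label{eq:S}
\begin{aligned}
\calS(j^+,j^-;a,b)&:=\sum_\pm\Ent\big(j^\pm\big|\sqrt{ab}\big)+\int\big(\sqrt{\dd a}-\sqrt{\dd b}\big)^2\\
&\phantom{:}=\frac12\sum_\pm\big(\Ent(j^\pm|a)+\Ent(j^\pm|b)\big).
\end{aligned}
\end{equation}
The two terms in the first line are the dissipation potential and the Fisher information of \cite{HT}. The first is not convex in $(a,b)$, but the second line shows that their sum is jointly convex and lower semicontinuous.

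Let $\kappa^+_\nu:=c_\nu\gamma$, $\kappa^-_\nu:=c_\nu\nu$ and $\vartheta^\pm_\sfP(\dd\mu,\dd x):=\sfP(\dd\mu)\kappa^\pm_\mu(\dd x)$. A hat denotes push-forward under $(\mu,x)\mapsto(\mu-\delta_x/n,x)$. The class $\mathsf{CE}_n$ consists of narrowly continuous curves $\sfP_t$ of laws on non-empty populations, together with non-negative fluxes $\sfJ^\pm_t$ on $\Gamma\times\T$, such that
\[
\int F\,\dd(\sfP_t-\sfP_0)=\sum_\pm\int_0^t\!\!\int n\big(F(\mu\pm\tfrac1n\delta_x)-F(\mu)\big)\,\dd\sfJ^\pm_s\,\dd s\qquad\text{for all }F\in C_c(\Gamma).
\]
It is required that $(1+|\mu|^2)^{-1}$ be $\sfJ^\pm_t\dd t$-integrable, and that $\sfJ^-_t$ only remove existing particles from populations with $N\ge2$. The free energy and the EDP-functional are
\begin{align*}
\F_n(\sfP)&:=\tfrac1{2n}\Ent(\sfP|\Pi_{n,\gamma}),\\
\I_n(\sfP,\sfJ^\pm)&:=\int_0^T\calS\big(\sfJ^+_t,\hat\sfJ^-_t;\vartheta^+_{\sfP_t},\hat\vartheta^-_{\sfP_t}\big)\,\dd t+\F_n(\sfP_T)-\F_n(\sfP_0),
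\end{align*}
where the integrand is set to $+\infty$ unless $\sfP_t\ll\Pi_{n,\gamma}$. Gradient-flow solutions are the zeros of $\I_n$. In \cite{HT} the measures $\Pi_{n,\nu}$ are conditioned on $N\ge1$. This shifts entropies by $\log(1-e^{-n|\nu|})$, which is exponentially small and cancels in $\I_n$.

For curves with $\partial_t\nu_t=\lambda_t^+-\lambda_t^-$ one defines $\I_{MF}$ in the same way from $\F_{MF}:=\frac12\Ent(\cdot|\gamma)$ and $\calS(\lambda^+,\lambda^-;\kappa^+_\nu,\kappa^-_\nu)$, under the constraint $\nu\ll\gamma$. The class $\mathsf{CE}_\infty$ is obtained from $\mathsf{CE}_n$ by allowing all laws on $\Gamma$ and replacing difference quotients by derivatives of cylinder functions \cite[Section 4]{HT}. On it, $\I_\infty$ is defined from $\F_\infty(\sfP):=\int\F_{MF}\,\dd\sfP$ and $\calS(\sfJ^+,\sfJ^-;\vartheta^+_\sfP,\vartheta^-_\sfP)$, under the constraint that $\nu\ll\gamma$ for $\sfP$-a.e.\ $\nu$.

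We use the following results of \cite{HT}, and only in Section \ref{s:edp}. All curves are assumed to have finite initial free energy.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (Theorem 3.8.) We have $\I_n\ge0$, on any time interval. If $\I_n<\infty$, then $t\mapsto\F_n(\sfP_t)$ is absolutely continuous.
\item\label{F2} (Theorem 2.7.) The same holds for $\I_{MF}$, and when it is finite, $\frac{\dd}{\dd t}\F_{MF}(\nu_t)=\frac12\int\log\frac{\dd\nu_t}{\dd\gamma}\,\dd(\lambda_t^+-\lambda_t^-)$ for a.e.\ $t$.
\item\label{F3} (Theorem 4.7.) If $\I_\infty(\sfP,\sfJ^\pm)<\infty$, there is a probability measure $Q$ on curves $(\nu,\lambda^\pm)$ such that $\sfP_t=\int\delta_{\nu_t}\dd Q$ for all $t$, $\sfJ_t^\pm=\int\delta_{\nu_t}\otimes\lambda_t^\pm\,\dd Q$ for a.e.\ $t$, and $\I_\infty=\int\I_{MF}\,\dd Q$.
\item\label{F4} (Theorem 1.8.) Let $(\sfP^n,\sfJ^{n,\pm})\in\mathsf{CE}_n$ converge to $(\sfP,\sfJ^\pm)\in\mathsf{CE}_\infty$, meaning that $\sfP^n_t\to\sfP_t$ narrowly for all $t$ and $\sfJ^{n,\pm}_t\dd t\to\sfJ^\pm_t\dd t$ vaguely. Then $\liminf\F_n(\sfP^n_0)\ge\F_\infty(\sfP_0)$. If $\F_n(\sfP^n_0)\to\F_\infty(\sfP_0)$, then $\liminf\I_n\ge\I_\infty$.
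\end{enumerate}

\subsection{Convergence results}

Our first result needs neither detailed balance nor any condition on $\nu_0$, which may even be singular with respect to $\gamma$.

\begin{thm}[Entropic stability]\label{t:stab}
Under Assumption \ref{a:gen}, let $\sfP_t$ solve \eqref{FKE} and let $\nu_t$ solve \eqref{MF}, with arbitrary initial data. Then $H_t:=\Ent(\sfP_t|\Pi_{n,\nu_t})$ satisfies, for all $n\ge1$ and $t\ge0$,
\[
H_t+\log3\le(H_0+\log3)\exp\Big(2\|m\||\gamma|\,t+8\|c\|\int_0^t|\nu_s|\,\dd s\Big).
\]
\end{thm}

Under detailed balance, the EDP-functional controls the distance of an arbitrary curve from the mean-field solution.

\begin{thm}[Quantitative EDP-convergence]\label{t:edp}
Under Assumption \ref{a:db}, let $\nu_t$ solve \eqref{MF} with $C^{-1}\le\dd\nu_0/\dd\gamma\le C$, and put $c_*:=\inf_xc_\gamma(x)\ge0$. For every $(\sfP,\sfJ^\pm)\in\mathsf{CE}_n$ with $\F_n(\sfP_0)<\infty$ and every $t\le T$, the entropy $H_t:=\Ent(\sfP_t|\Pi_{n,\nu_t})$ satisfies
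\[
H_t+\log3\le\big(H_0+2n\,\I_n(\sfP,\sfJ^\pm)+\log3\big)\exp\Big(12\,C(C-1)\|c\||\gamma|\int_0^te^{-c_*s/C}\dd s\Big).
\]
If $c_*>0$, the exponential factor is bounded independently of $t$ and $T$.
\end{thm}

The propagation of chaos in \cite[Theorem 1.10]{HT} is the statement that, for $\I_n=0$, $H_0=o(n)$ implies $H_t=o(n)$. Next, we show that the liminf-estimate \ref{F4} is attained.

\begin{thm}[$\varGamma$-convergence]\label{t:gamma}
Under Assumption \ref{a:db}, let $(\sfP,\sfJ^\pm)\in\mathsf{CE}_\infty$ have finite $\F_\infty(\sfP_0)$ and finite $\I_\infty$. Then there are $(\sfP^n,\sfJ^{n,\pm})\in\mathsf{CE}_n$ converging to it such that
\[
\F_n(\sfP_0^n)\to\F_\infty(\sfP_0),\qquad\I_n(\sfP^n,\sfJ^{n,\pm})\to\I_\infty(\sfP,\sfJ^\pm).
\]
\end{thm}

Finally we identify the limit of the unscaled entropy. Suppose that $\gamma\le C\nu_0$ for some $C$, and put
\[
k_t(x,y):=m(y,x)\frac{\dd\gamma}{\dd\nu_t}(x)-c(x,y),\qquad\bar\beta^+_t:=m_{\nu_t}\frac{\dd\gamma}{\dd\nu_t}.
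\]
These functions are bounded on bounded time intervals. Let $A_t$ be the bounded symmetric kernel that solves the linear equation
\begin{equation}\label{eq:A}
\begin{aligned}
\partial_tA_t(x,y)&=k_t(x,y)+k_t(y,x)-\big(\bar\beta_t^+(x)+\bar\beta_t^+(y)\big)A_t(x,y)\\
&\quad+\int\big(k_t(x,z)A_t(z,y)+k_t(y,z)A_t(x,z)\big)\,\nu_t(\dd z),\qquad A_0=0.
\end{aligned}
\end{equation}
We regard kernels as Hilbert--Schmidt operators on $L^2(\nu_t)$.

\begin{thm}[Limit of the entropy]\label{t:lim}
Let Assumption \ref{a:gen} hold with time-independent rates. Let $\gamma\le C\nu_0$, and let $\sfP^n_t$ solve \eqref{FKE} with $\sfP_0^n=\Pi_{n,\nu_0}$. Then for every $t\ge0$ the operator $I+A_t$ is positive and invertible, and
\[
\lim_{n\to\infty}\Ent(\sfP^n_t|\Pi_{n,\nu_t})=\mathcal H_t:=\tfrac12\Tr\big(A_t-\log(I+A_t)\big).
\]
\end{thm}

The number $\mathcal H_t$ is the entropy of a centred Gaussian field with covariance $I+A_t$ relative to white noise. It is in general positive, also under detailed balance, so the order of the bounds in Theorems \ref{t:stab} and \ref{t:edp} cannot be improved. Moreover, if $c_*=0$ there need not be any bound that is uniform in time. Both facts are shown in Remark \ref{r:sharp}.

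\subsubsection*{\textbf{Comments}}

The main idea is to estimate births and deaths differently. For deaths we linearize, as in Yau's method. The resulting quadratic statistic has a favourable sign at large mass, and its one-sided exponential moment is finite. For births we keep the full entropic cost of changing the rate, which grows only like $N\log N$. That cost can be estimated without a lower bound on the rate, which is why $\nu_0$ is arbitrary in Theorem \ref{t:stab}.

Several devices are borrowed. Theorem \ref{t:edp} is a modulated free energy estimate in the spirit of \cite{BJW}. Recovery sequences are built by tilting the rates, as in large-deviation lower bounds \cite{PR}. We also use decoupling \cite{dlPG} and the time-dependent exponents of Gross \cite{Gross}. Gaussian limits of path-space likelihood ratios are classical for a fixed number of particles \cite{Szn,ST}, whereas Theorem \ref{t:lim} concerns the entropy of a single time marginal.

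We know of no earlier version of Theorems \ref{t:stab}, \ref{t:edp} or \ref{t:lim}. We have not been able to consult the thesis \cite{Hoe}, which may overlap with the qualitative Theorem \ref{t:gamma}. As in \cite{HT}, the offspring rate must have a bounded density with respect to a finite measure, so clonal reproduction on a continuous trait space is not covered.

\subsection{Notation}

Given $\nu\in\Gamma$, a bounded kernel $G$ and a function $f$ of the population, we write
\begin{gather*}
\xi:=\sqrt n(\mu-\nu),\qquad U(G):=\la G,\xi\otimes\xi\ra-\int G(x,x)\,\mu(\dd x),\\
f^+(\eta,x):=f(\eta+\delta_x),\qquad\Sigma_\nu(\dd\eta,\dd x):=\Pi_{n,\nu}(\dd\eta)\,n\nu(\dd x).
\end{gather*}
At time $t$ we take $\nu=\nu_t$, and $\E_t$ is expectation under $\sfP_t$. The Mecke formula \cite[Chapter 4]{LP} states that $\int F(\eta+\delta_x,x)\,\dd\Sigma_\nu=\iint F(\eta,x)\,\eta(\dd x)\,\dd\Pi_{n,\nu}$. In particular,
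\begin{equation}\label{eq:mecke}
\begin{aligned}
\int g(x)(f^+-f)\,\dd\Sigma_\nu&=\int f\,\la g,\eta-n\nu\ra\,\dd\Pi_{n,\nu},\\
\int\la G(x,\cdot),\mu-\nu\ra(f^+-f)\,\dd\Sigma_\nu&=\int f\,U(G)\,\dd\Pi_{n,\nu}.
\end{aligned}
\end{equation}
We also use the following consequence of Taylor's formula:
\begin{equation}\label{eq:h}
(a-b)^2\le2(a\vee b)\,h(a|b).
\end{equation}

\section{Forward Kolmogorov equation}\label{s:fke}

This section proves Theorem \ref{t:stab}. We first derive a bound on the entropy production that contains two free functions. A different choice of these functions will give Theorem \ref{t:lim}.

\subsection{A priori estimates}

Let $H=\Ent(\sfP|\Pi_{n,\nu})<\infty$, and let $g,G\ge0$ be bounded. The entropy inequality $\int W\dd\sfP\le H+\log\int e^W\dd\Pi_{n,\nu}$ and Lemma \ref{l:poisson}(i),(ii) give
\begin{align}
\int n\,h\big(\la g,\mu\ra\big|\la g,\nu\ra\big)\,\dd\sfP&\le2\|g\|\,(H+\log3),\label{eq:birth}\\
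-\int U(G)\,\dd\sfP&\le8\|G\||\nu|\,(H+\log3).\label{eq:death}
\end{align}

Fix $T$, and let $Z$ be the initial number of particles $N_0$ plus the number of births in $[0,T]$. It is dominated by a Yule process of rate $\|m\||\gamma|$ at time $T$, that is, by a sum of $N_0$ independent geometric variables with parameter $\theta:=e^{-\|m\||\gamma|T}$. Since $(1-\theta)e^\theta<1$, there is a constant $K_0$ independent of $n$ such that
\begin{equation}\label{eq:yule}
\E\big[e^{\theta Z}\,\big|\,\eta_0\big]\le K_0^{N_0}.
\end{equation}

To justify differentiating entropies we truncate. Let $\gamma\le C\sigma$ with $\sigma\in\Gamma$, and let $\sfP_0=p_0\Pi_{n,\sigma}$ have finite entropy relative to $\Pi_{n,\sigma}$. For $R\in\mathbb N$, let $\sfP_0^R$ be the normalization of $1_{N\le R}\,((p_0\wedge R)\vee R^{-1})\,\Pi_{n,\sigma}$. By dominated convergence,
\begin{equation}\label{eq:init}
\|\sfP_0^R-\sfP_0\|_{TV}\to0,\qquad\Ent(\sfP_0^R|\Pi_{n,\sigma})\to\Ent(\sfP_0|\Pi_{n,\sigma}).
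\end{equation}
Let $\sfP^R_t$ be the law of the process started from $\sfP^R_0$ in which births are suppressed when $N=R$.

\begin{lm}\label{l:trunc}
On $[0,T]\times\{N\le R\}$ the density $\dd\sfP_t^R/\dd\Pi_{n,\sigma}$ is bounded, bounded away from zero, and Lipschitz in $t$. If $N$ has all exponential moments under $\sfP_0$, then
\[
\lim_{R\to\infty}\sup_{t\le T}\int e^{\theta N/2}\,\dd|\sfP_t^R-\sfP_t|=0.
\]
\end{lm}

\begin{proof}
By the Mecke formula and $\gamma\le C\sigma$, the density solves a linear equation whose operator is bounded in the supremum norm on $\{N\le R\}$. Its gain terms are non-negative and its loss rate is bounded. This proves the first claim.

Started from the same state, the two processes can be coupled so that they agree on $\{Z\le R\}$. Hence $\sfP^R_t\to\sfP_t$ in total variation, uniformly in $t$. The bound \eqref{eq:yule} holds for both processes, and $\sfP_0^R\le2(\sfP_0+\Pi_{n,\sigma})$ for large $R$. So $\int e^{\theta N}\dd(\sfP_t^R+\sfP_t)$ is bounded in $R$ and $t$, and the Cauchy--Schwarz inequality gives the second claim.
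\end{proof}

\subsection{Entropy production}

Suppose that $\gamma\le C\nu_0$. By variation of constants in \eqref{MF}, the density $\dd\nu_t/\dd\nu_0$ is bounded, bounded away from zero, and Lipschitz in $t\in[0,T]$. Define
\[
\beta^+(\eta,x):=m_\mu(x)\frac{\dd\gamma}{\dd\nu_t}(x),\qquad\beta^-(\eta,x):=d(x)+c_\mu(x).
\]
Let $\bar\beta^\pm(x)$ be the same expressions with $\nu_t$ in place of $\mu$, and put $q:=\bar\beta^+-\bar\beta^-$. Then
\begin{equation}\label{eq:ref}
\partial_t\nu_t=q\,\nu_t,\qquad\partial_t\log\frac{\dd\Pi_{n,\nu_t}}{\dd\Pi_{n,\nu_0}}=\la q,\eta-n\nu_t\ra.
\end{equation}

\begin{lm}\label{l:prod}
Suppose that $\gamma\le C\nu_0$, that $H_0<\infty$, and that $N$ has all exponential moments under $\sfP_0$. Let $\omega^\pm_t(\eta,x)$ be measurable and bounded in absolute value by a multiple of $e^{\theta N/4}$, and assume that
\begin{equation}\label{eq:tangent}
(\beta^+-\beta^-r)\log r-q(r-1)\le\omega^++\omega^-r\qquad\text{for all }r>0.
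\end{equation}
Then for $t\le T$,
\begin{equation}\label{eq:prod}
H_t\le H_0+\int_0^t\E_s\Big[n\int\omega_s^+(\eta,x)\,\nu_s(\dd x)+\int\omega_s^-(\eta-\delta_x,x)\,\eta(\dd x)\Big]\dd s.
\end{equation}
\end{lm}

\begin{proof}
Truncate with $\sigma=\nu_0$, and let $f=\dd\sfP^R_t/\dd\Pi_{n,\nu_t}$, which vanishes for $N>R$. By Lemma \ref{l:trunc} the truncated entropy is Lipschitz in time. By \eqref{eq:ref} and the Mecke formula, for a.e.\ $t$,
\[
\frac{\dd}{\dd t}\Ent(\sfP_t^R|\Pi_{n,\nu_t})=\int_{N<R}(\beta^+f-\beta^-f^+)\log\frac{f^+}f\,\dd\Sigma_{\nu_t}-\int q\,(f^+-f)\,\dd\Sigma_{\nu_t}.
\]
Taking $r=f^+/f$ in \eqref{eq:tangent}, we bound this by
\[
\int_{N<R}(\omega^+f+\omega^-f^+)\,\dd\Sigma_{\nu_t}+n\|q\||\nu_t|\,\sfP^R_t(N=R).
\]
Apply the Mecke formula to the term with $f^+$, integrate in time, and let $R\to\infty$. The right-hand side converges by Lemma \ref{l:trunc} and \eqref{eq:init}. On the left-hand side we use lower semicontinuity of the entropy.
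\end{proof}

\subsection{Proof of the stability estimate}

\begin{proof}[Proof of Theorem \ref{t:stab}]
We may assume $H_0<\infty$. Suppose first that the initial data are as in Lemma \ref{l:prod}. For $\eps,r>0$ we have
\begin{align*}
\beta^+\log r-\bar\beta^+(r-1)&\le h(\beta^+|\bar\beta^++\eps)+\eps(r-1),\\
-\beta^-r\log r+\bar\beta^-(r-1)&\le(\beta^--\bar\beta^-)(1-r).
\end{align*}
The first is Young's inequality for $h$, and the second follows from $r\log r\ge r-1$. Thus \eqref{eq:tangent} holds with
\[
\omega^+=h(\beta^+|\bar\beta^++\eps)-\eps+(\beta^--\bar\beta^-),\qquad\omega^-=\eps-(\beta^--\bar\beta^-).
\]
These functions grow at most polynomially in $N$. Hence \eqref{eq:prod} applies, and in particular $H_t$ is bounded on $[0,T]$. The terms $\beta^--\bar\beta^-=\la c(x,\cdot),\mu-\nu_s\ra$ contribute exactly $-U(c)$. We use $h(\beta^+|\bar\beta^++\eps)-\eps\le h(\beta^+|\bar\beta^+)$ and the homogeneity of $h$, and let $\eps\to0$. This gives
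\[
H_t\le H_0+\int_0^t\E_s\Big[\int n\,h\big(m_\mu(x)\big|m_{\nu_s}(x)\big)\,\gamma(\dd x)-U(c)\Big]\dd s.
\]
By \eqref{eq:birth}, applied for each $x$, and \eqref{eq:death}, the integrand is at most $(2\|m\||\gamma|+8\|c\||\nu_s|)(H_s+\log3)$. Gronwall's lemma gives the claim.

To remove the moment assumption, apply the estimate to the untruncated process started from $\sfP_0^R$. Then use \eqref{eq:init}, the fact that the evolution contracts total variation, and lower semicontinuity.

Finally, let $\nu_0$ be arbitrary, and let $\nu^\eps_t$ solve \eqref{MF} with $\nu_0^\eps=\nu_0+\eps\gamma$. Since $\Pi_{n,\nu_0^\eps}\ge e^{-n\eps|\gamma|}\Pi_{n,\nu_0}$, we have $\Ent(\sfP_0|\Pi_{n,\nu_0^\eps})\le H_0+n\eps|\gamma|$. As $\eps\to0$ with $n$ fixed, $\nu^\eps_t\to\nu_t$ in total variation, locally uniformly in $t$, and therefore $\Pi_{n,\nu_t^\eps}\to\Pi_{n,\nu_t}$. Lower semicontinuity of the entropy in its second argument concludes the proof.
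\end{proof}

\section{EDP convergence}\label{s:edp}

Assumption \ref{a:db} is in force in this section. If $\sfP=f\,\Pi_{n,\nu}$ and $\nu=u\gamma$ with $u>0$, then the Mecke formula and $c(x,x)=0$ give
\begin{equation}\label{eq:theta}
n\vartheta^+_\sfP=\frac{c_\mu}{u}f\,\Sigma_\nu,\qquad n\hat\vartheta^-_\sfP=c_\mu f^+\,\Sigma_\nu.
\end{equation}

\subsection{The quantitative estimate}

\begin{proof}[Proof of Theorem \ref{t:edp}]
We may assume $\I_n<\infty$. The density $u_t=\dd\nu_t/\dd\gamma$ satisfies $1-u_t=(1-u_0)\exp(-\int_0^tc_{\nu_s}\dd s)$. Hence $u_t$ lies between $u_0$ and $1$, and $c_{\nu_t}\ge c_*/C$. With $a_t:=1/u_t-1>-1$ it follows that
\begin{equation}\label{eq:a}
\partial_t\log u_t=a_tc_{\nu_t},\qquad\|a_t\|\le(C-1)e^{-c_*t/C},\qquad|\nu_t|\le C|\gamma|.
\end{equation}

\emph{Step 1: the fluxes are finite.} By \ref{F1}, $\F_n(\sfP_t)$ is bounded on $[0,T]$. By the entropy inequality so is $\E_tN$, and hence so is the mass of $\vartheta^+_{\sfP_t}$. Write $\calS_t$ for the integrand in $\I_n$. The first line of \eqref{eq:S} gives
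\[
|\vartheta^-_{\sfP_t}|\le2|\vartheta^+_{\sfP_t}|+2\calS_t,\qquad|\sfJ_t^\pm|\le\calS_t+(e-1)\big(|\vartheta^+_{\sfP_t}|+|\vartheta^-_{\sfP_t}|\big).
\]
So all these masses are integrable in time.

Test the continuity equation with $\chi(|\mu|/k)\la g,\mu\ra$, where $g\in C(\T)$ and $\chi$ is a smooth cut-off equal to $1$ near $0$. The difference quotients are bounded uniformly in $k$ and converge to $\pm g(x)$ as $k\to\infty$. Therefore the mean measure $\E_t\mu$ is absolutely continuous in total variation, and its derivative is the $\T$-marginal of $\sfJ_t^+-\sfJ_t^-$.

\emph{Step 2: elimination of the fluxes.} We have
\[
H_t=2n\F_n(\sfP_t)-n\,\E_t\la\log u_t,\mu\ra+n(|\nu_t|-|\gamma|),
\]
which is bounded on $[0,T]$. Applying \ref{F1} on $[t,T]$ gives $\F_n(\sfP_t)-\F_n(\sfP_0)\le\I_n-\int_0^t\calS_s\,\dd s$. By Step 1 and the product rule,
\begin{equation}\label{eq:mod}
H_t\le H_0+2n\I_n+\int_0^t\Big(-2n\calS_s-n\int\log u_s\,\dd(\sfJ_s^+-\hat\sfJ_s^-)-\E_s\la a_sc_{\nu_s},\eta-n\nu_s\ra\Big)\dd s.
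\end{equation}
Fix $s$ with $\calS_s<\infty$ and drop it from the notation. With $\Theta=(\vartheta^+_\sfP\hat\vartheta^-_\sfP)^{1/2}$, Young's inequality gives
\[
-\tfrac12\int\log u\,\dd(\sfJ^+-\hat\sfJ^-)\le\Ent(\sfJ^+|\Theta)+\Ent(\hat\sfJ^-|\Theta)+\int(u^{1/2}+u^{-1/2}-2)\,\dd\Theta.
\]
Let $f=\dd\sfP/\dd\Pi_{n,\nu}$. By \eqref{eq:theta} and \eqref{eq:mecke}, the integrand in \eqref{eq:mod} is at most $\int\Xi\,\dd\Sigma_\nu$, where
\[
\Xi=2c_\mu\sqrt{ff^+/u}\,(u^{1/2}+u^{-1/2}-2)-2c_\mu\big(\sqrt{f/u}-\sqrt{f^+}\big)^2-ac_\nu(f^+-f).
\]

\emph{Step 3: the two signs of $a$.} Put $z=\sqrt{f^+}-\sqrt f$. Expanding the squares gives two expressions for $\Xi$:
\begin{align*}
\Xi&=a(c_\mu-c_\nu)(f^+-f)-(2+a)c_\mu z^2\\
&=2a(c_\mu-c_\nu)z\sqrt f-(2c_\mu+ac_\nu)z^2.
\end{align*}
Where $a(x)\le0$ we use the first and discard its last term. By \eqref{eq:mecke} and \eqref{eq:death}, applied to the kernel $a_-(x)c(x,y)\ge0$, this region contributes at most $8\|a\|\|c\||\nu|(H+\log3)$.

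Where $a(x)>0$ we maximize the second expression over $z$ and use \eqref{eq:h}:
\[
\Xi\le\frac{a^2(c_\mu-c_\nu)^2}{2c_\mu+ac_\nu}\,f\le a\,(a\vee2)\,h(c_\mu|c_\nu)\,f,
\]
with the convention $0/0=0$. In this region $u<1$ and $au=1-u$, so $(a\vee2)u\le2$. By \eqref{eq:birth} the contribution is at most $4\|a\|\|c\||\gamma|(H+\log3)$.

By \eqref{eq:a}, the integrand in \eqref{eq:mod} is therefore at most $12\,C(C-1)\|c\||\gamma|e^{-c_*s/C}(H_s+\log3)$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Recovery sequences}

Tilting the rates destroys detailed balance and makes them merely measurable in time and trait. Theorem \ref{t:stab} allows both. We also need the elementary identity
\begin{equation}\label{eq:lagr}
\sum_\pm h\big(j^\pm\big|\sqrt{ab}\big)+(\sqrt a-\sqrt b)^2+\tfrac12(j^+-j^-)\log\frac ba=h(j^+|a)+h(j^-|b)
\end{equation}
for $a,b>0$. It remains true, without the logarithmic term, if $ab=0$ and $j^\pm=0$. For a mean-field curve put
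\[
\mathcal L(\nu,\lambda^\pm):=\sum_\pm\int_0^T\Ent(\lambda^\pm_t|\kappa^\pm_{\nu_t})\,\dd t.
\]

\begin{proof}[Proof of Theorem \ref{t:gamma}]
Metrize $\Gamma$ by $\sum_i2^{-i}(1\wedge|\la f_i,\nu-\nu'\ra|)$, with $(f_i)$ dense in $C(\T)$, and give laws on $\Gamma$ the bounded-Lipschitz metric. Let $\mathcal A$ be the set of tuples $(\sfP,\sfJ^\pm,\alpha_0,\alpha_1)$ for which there is a sequence $(\sfP^n,\sfJ^{n,\pm})\in\mathsf{CE}_n$ such that $\sfP^n_t\to\sfP_t$ uniformly in $t$, the fluxes converge vaguely, and
\[
\limsup_n\F_n(\sfP_0^n)\le\alpha_0,\qquad\limsup_n\big(\I_n(\sfP^n,\sfJ^{n,\pm})+\F_n(\sfP_0^n)\big)\le\alpha_1.
\]
Both functionals are convex, by \eqref{eq:S}, so $\mathcal A$ is convex. The convergence is metrizable because $\Gamma$ is locally compact and separable, so $\mathcal A$ is closed by a diagonal argument. In view of \ref{F4}, it suffices to prove
\begin{equation}\label{eq:goal}
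\big(\sfP,\sfJ^\pm,\F_\infty(\sfP_0),\F_\infty(\sfP_0)+\I_\infty(\sfP,\sfJ^\pm)\big)\in\mathcal A.
\end{equation}

\emph{Step 1: bounded tilts.} Let $(\nu,\lambda^\pm)$ be a mean-field curve with $\nu_0\ne0$, $\F_{MF}(\nu_0)<\infty$, and $\lambda_t^\pm=g_t^\pm\kappa^\pm_{\nu_t}$ for bounded measurable $g^\pm$. We claim that
\begin{equation}\label{eq:single}
\big(\delta_\nu,\ \delta_\nu\otimes\lambda^\pm,\ \F_{MF}(\nu_0),\ \F_{MF}(\nu_0)+\mathcal L(\nu,\lambda^\pm)\big)\in\mathcal A.
\end{equation}
The curve $\nu$ solves \eqref{MF} with mutation kernel $g_t^+(x)c(x,y)$ and competition kernel $g_t^-(x)c(x,y)$. Let $\sfP^n_t$ solve \eqref{FKE} with these kernels, starting from $\Pi_{n,\nu_0}$ conditioned on $N\ge1$. Put $\sfJ_t^{n,\pm}=g_t^\pm\vartheta^\pm_{\sfP^n_t}$. A solitary particle cannot die, so this triple lies in $\mathsf{CE}_n$. With $\eps_n=e^{-n|\nu_0|}$ we have
\[
2\F_n(\sfP_0^n)=\frac1{1-\eps_n}\int\log\frac{\dd\nu_0}{\dd\gamma}\,\dd\nu_0-|\nu_0|+|\gamma|-\frac{\log(1-\eps_n)}n\longrightarrow2\F_{MF}(\nu_0).
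\]

By Theorem \ref{t:stab}, $H=\Ent(\sfP_t^n|\Pi_{n,\nu_t})$ is bounded uniformly in $n$ and $t\le T$. The entropy inequality gives $\sfP_t^n(E)\le(H+\log2)/\log(1+1/\Pi_{n,\nu_t}(E))$ for every event $E$. Together with Lemma \ref{l:poisson}(iii), this shows that $\la G,\mu^{\otimes j}-\nu_t^{\otimes j}\ra\to0$ in $\sfP^n_t$-probability for $j=1,2$, uniformly in $t$ and in $\|G\|\le1$. By \eqref{eq:yule} all moments of $|\mu|$ are bounded, so the convergence also holds in mean.

Consequently $\sfP^n_t\to\delta_{\nu_t}$ uniformly in $t$. The fluxes converge vaguely as well, since in a compactly supported continuous test function we may replace $\mu$ by $\nu_t$, by uniform continuity. Moreover,
\[
\mathcal L_n:=\sum_\pm\int_0^T\!\!\int h(g_t^\pm|1)\,\dd\vartheta^\pm_{\sfP^n_t}\,\dd t\longrightarrow\mathcal L(\nu,\lambda^\pm).
\]

It remains to check that $\I_n\le\mathcal L_n$. Fix $n$ and truncate the tilted process as in Lemma \ref{l:trunc}, with $\sigma=\gamma$. Let $p$ be its density, and put $a^R=1_{N<R}\vartheta^+_{\sfP^R}$ and $b^R=\hat\vartheta^-_{\sfP^R}$. Then
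\[
\frac{\dd}{\dd t}\F_n(\sfP^R_t)=\frac12\int\log\frac{p^+}p\,\dd(g^+a^R-g^-b^R),
\]
and $\dd b^R/\dd a^R=p^+/p$ by \eqref{eq:theta}. Hence \eqref{eq:lagr} gives
\[
\F_n(\sfP^R_T)+\int_0^T\calS(g^+a^R,g^-b^R;a^R,b^R)\,\dd t=\F_n(\sfP_0^R)+\int_0^T\!\!\int\big(h(g^+|1)\,\dd a^R+h(g^-|1)\,\dd b^R\big)\dd t.
\]
As $R\to\infty$ all measures converge in total variation, uniformly in $t$. In particular $\sfP^n_t\ll\Pi_{n,\gamma}$. Lower semicontinuity, Fatou's lemma and \eqref{eq:init} now give $\I_n\le\mathcal L_n$. This proves \eqref{eq:single}.

\emph{Step 2: a general mean-field curve.} Let $\F_{MF}(\nu_0)$ and $\I_{MF}(\nu,\lambda^\pm)$ be finite. By \ref{F2} and \eqref{eq:lagr}, $\I_{MF}=\mathcal L$ on this curve. For $k\ge1$ put $\lambda_t^{k,\pm}=\lambda_t^\pm\wedge k\kappa^\pm_{\nu_t}$ and
\[
\nu_t^k:=\nu_t+\frac\gamma k+\int_t^T(\lambda_s^+-\lambda_s^{k,+})\,\dd s+\int_0^t(\lambda_s^--\lambda_s^{k,-})\,\dd s.
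\]
In words, the discarded births are present from the start and the discarded deaths never occur. Then $\partial_t\nu^k=\lambda^{k,+}-\lambda^{k,-}$. Since $\lambda^\pm_t\ll\kappa^\pm_{\nu_t}$ for a.e.\ $t$, we have $\int_0^T|\lambda^\pm_t-\lambda_t^{k,\pm}|\,\dd t\to0$. So $\nu^k_t\to\nu_t$ in total variation, uniformly in $t$.

Because $\nu^k\ge\nu$, we have $\kappa^\pm_{\nu^k}\ge\kappa^\pm_\nu$. Thus $\lambda^{k,\pm}\le k\kappa^\pm_{\nu^k}$, and Step 1 applies to $(\nu^k,\lambda^{k,\pm})$. For numbers $\kappa'\ge\kappa$ we have $h(\lambda\wedge k\kappa|\kappa')\le h(\lambda|\kappa)+\kappa'-\kappa$. Therefore
\[
\limsup_k\mathcal L(\nu^k,\lambda^{k,\pm})\le\mathcal L(\nu,\lambda^\pm).
\]
Finally, $\kappa^+_{\nu_t}$ is bounded by a multiple of $\gamma$. By $\mathcal L<\infty$ and Jensen's inequality, $\int_0^T\lambda_t^+\dd t$ then has a density in $L\log L(\gamma)$. Since $\nu_0^k\le\nu_0+\gamma+\int_0^T\lambda^+_t\dd t$, dominated convergence gives $\F_{MF}(\nu_0^k)\to\F_{MF}(\nu_0)$. As $\mathcal A$ is closed, \eqref{eq:single} holds for $(\nu,\lambda^\pm)$.

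\emph{Step 3: superposition.} Draw independent curves from the measure $Q$ in \ref{F3}. Almost surely each of them satisfies \eqref{eq:single} with $\mathcal L=\I_{MF}$. The empirical averages of these tuples lie in $\mathcal A$, by convexity. Apply the strong law of large numbers to the empirical law on $C([0,T];\Gamma)$, to a countable convergence-determining family of test functions for the fluxes, and to the two costs. It shows that the averages converge almost surely to the tuple in \eqref{eq:goal}, which therefore lies in $\mathcal A$.
\end{proof}

\section{Limit of the relative entropy}\label{s:lim}

We now work in the setting of Theorem \ref{t:lim}, on a fixed interval $[0,T]$. Constants may depend on $T$ and the data, but not on $n$ or $t$. We first bound the moments of $\xi$ and identify its covariance. Then we use Lemma \ref{l:prod} with a tangent adapted to that covariance.

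Put $\rho:=\bar\beta^++\bar\beta^-$, and note that $\beta^+-\beta^--q=\la k_t(x,\cdot),\mu-\nu_t\ra$. From \eqref{eq:yule} we get $\E e^{\theta Z}\le e^{Cn}$. By the inequalities of Markov and Jensen, there is a constant $K\ge\sup_{t\le T}|\nu_t|$ such that
\begin{equation}\label{eq:mass}
\mathbb P(Z>Kn)\le e^{-n},\qquad\E e^{sZ/n}\le e^{Cs/\theta}\quad\text{for }0\le s\le\theta n.
\end{equation}

\subsection{Uniform estimates}

\begin{lm}\label{l:mom}
For every $j\ge1$ there is $C_j$ such that $\E_t|\la G,\xi^{\otimes j}\ra|\le C_j\|G\|$ for all bounded measurable $G$ on $\T^j$.
\end{lm}

\begin{proof}
Let $M>\sup_t\|k_t\|$ and $L:=32MK$. Write $U(k)=MU(1)-U(M-k)$, where $0\le M-k\le2M$. On $\{N\le Kn\}$, \eqref{eq:h} gives $U(1)\le2K\,h(N\,|\,n|\nu_t|)$. By Lemma \ref{l:poisson}(i),(ii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:twosided}
\int_{N\le Kn}e^{U(k)/L}\,\dd\Pi_{n,\nu_t}\le3.
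\end{equation}

Kill the process when $N$ first exceeds $Kn$, and let $f_t$ be the density of the surviving mass with respect to $\Pi_{n,\nu_t}$. It is bounded, continuously differentiable in $t$, and zero for $N>Kn$. Define $p=p(t)>1$ by $1-1/p=\frac12e^{-Lt}$, so that $p'=-Lp(p-1)$. Let $\Lambda(t)=\int f_t^p\,\dd\Pi_{n,\nu_t}$. By \eqref{eq:ref} and the Mecke formula,
\begin{align*}
\Lambda'&=p\int(\beta^+f-\beta^-f^+)\big((f^+)^{p-1}-f^{p-1}\big)\,\dd\Sigma_{\nu_t}\\
&\quad-(p-1)\int q\,\big((f^+)^p-f^p\big)\,\dd\Sigma_{\nu_t}+\frac{p'}p\int f^p\log f^p\,\dd\Pi_{n,\nu_t}.
\end{align*}
Young's inequality gives $pa(b^{p-1}-a^{p-1})\le(p-1)(b^p-a^p)$ for $a,b\ge0$. We apply it to the terms with $\beta^+$ and $\beta^-$, and use \eqref{eq:mecke}:
\[
\Lambda'\le(p-1)\int f^p\big(U(k)-L\log f^p\big)\,\dd\Pi_{n,\nu_t}\le L(p-1)\,\Lambda\log\frac3\Lambda.
\]
The last step is the entropy inequality for the density $f^p/\Lambda$, combined with \eqref{eq:twosided}. Since $\Lambda(0)\le1$, it follows that $\Lambda\le3$ on $[0,T]$.

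Let $F=\la G,\xi^{\otimes j}\ra$. By H\"older's inequality,
\[
\E_t|F|\le3\|F\|_{L^{2\exp(LT)}(\Pi_{n,\nu_t})}+\|G\|\,n^{j/2}\,\E\big[(K+Z/n)^j1_{Z>Kn}\big].
\]
The first term is bounded by Lemma \ref{l:poisson}(iii), and the second by \eqref{eq:mass}.
\end{proof}

By a \emph{polynomial} we mean a finite sum of terms $\la G,\xi^{\otimes j}\ra$, $j\ge0$, whose degrees and kernels are bounded uniformly in $n$ and $t$. Products of polynomials are polynomials, so all their moments are bounded by Lemma \ref{l:mom}. Since $\mu=\nu_t+n^{-1/2}\xi$, integrating a further variable against $\mu$ also gives a polynomial.

\begin{lm}\label{l:cov}
For every bounded measurable $G$ on $\T^2$,
\[
\big|\E_tU(G)-\la GA_t,\nu_t\otimes\nu_t\ra\big|\le Cn^{-1/2}\|G\|,
\]
where $GA_t$ is the pointwise product.
\end{lm}

\begin{proof}
Both terms depend only on the symmetrization of $G$. So let $G$ be symmetric with $\|G\|\le1$, and write $G\xi(x)=\la G(x,\cdot),\xi\ra$. A birth at $x$ changes $U(G)$ by $2n^{-1/2}G\xi(x)$. A death at $x$ changes it by $-2n^{-1/2}G\xi(x)+2G(x,x)/n$. Including the time dependence of $\nu_t$, we find
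\[
\frac12\frac{\dd}{\dd t}\E_tU(G)=\E_t\Big[\sqrt n\int G\xi\,(\beta^+-q)\,\dd\nu_t-\int\big(\sqrt n\,G\xi(x)-G(x,x)\big)\beta^-(\eta-\delta_x,x)\,\mu(\dd x)\Big].
\]
Substitute $\mu=\nu_t+n^{-1/2}\xi$ and
\[
\beta^+-q=\bar\beta^-+n^{-1/2}(k+c)\xi,\qquad\beta^-(\eta-\delta_x,x)=\bar\beta^-+n^{-1/2}c\xi-c(x,x)/n.
\]
Up to $n^{-1/2}$ times a polynomial, the bracket equals $\la G',\xi\otimes\xi\ra+\int G(x,x)\bar\beta^-(x)\,\nu_t(\dd x)$, where
\[
G'(z,y):=\int k_t(x,z)G(x,y)\,\nu_t(\dd x)-\bar\beta^-(z)G(z,y).
\]
Since $\la G',\xi\otimes\xi\ra=U(G')+\int G'(y,y)\,\mu(\dd y)$, we obtain
\[
\frac12\frac{\dd}{\dd t}\E_tU(G)=\E_tU(G')+\la Gk_t,\nu_t\otimes\nu_t\ra+O(n^{-1/2}).
\]
By \eqref{eq:A} and \eqref{eq:ref}, the functional $G\mapsto\la GA_t,\nu_t\otimes\nu_t\ra$ satisfies the same equation without the error term. Both vanish at $t=0$, and $\|G'\|\le C$. The claim follows from Gronwall's lemma applied to the supremum of the difference over $G$.
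\end{proof}

From here on, products of kernels are operator products on $L^2(\nu_t)$, and functions of one variable act by multiplication.

\begin{lm}\label{l:op}
We have $I+A_t\ge C^{-1}I$. The operator $B_t:=A_t(I+A_t)^{-1}$ has a symmetric kernel that is bounded uniformly on $[0,T]$, and
\[
\frac{\dd}{\dd t}\mathcal H_t=\Tr(kA)-\tfrac12\Tr(\rho BA).
\]
\end{lm}

\begin{proof}
Identify $L^2(\nu_t)$ with $L^2(\nu_0)$ through multiplication by $(\dd\nu_t/\dd\nu_0)^{1/2}$. This adds $\frac12(qA+Aq)$ to the derivative of $A$. Hence \eqref{eq:A} becomes
\[
\dot A=k(I+A)+(I+A)k^*-\tfrac12(\rho A+A\rho)=D(I+A)+(I+A)D^*+\rho,
\]
where $D:=k-\rho/2$. Let $\dot V=DV$ with $V_0=I$. Since $\rho\ge0$, Duhamel's formula gives $I+A_t\ge V_tV_t^*$. As $D$ is bounded, so is $V_t^{-1}$, and the first claim follows.

The kernel of $B$ is $A(x,y)-\la A(x,\cdot),(I+A)^{-1}A(\cdot,y)\ra_{L^2(\nu_t)}$, which is bounded. Finally, $A$ is continuously differentiable in the Hilbert--Schmidt norm, so $\dot{\mathcal H}=\frac12\Tr(B\dot A)$. Inserting $\dot A$ and using $B(I+A)=A$ gives the stated formula.
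\end{proof}

\subsection{Proof of the limit formula}

\begin{proof}[Proof of Theorem \ref{t:lim}]
Write $H_t^n=\Ent(\sfP_t^n|\Pi_{n,\nu_t})$.

\emph{Upper bound.} Let $w(\eta,x):=\la B_t(x,\cdot),\mu-\nu_t\ra$. The tangent inequalities $\log r\le w-1+re^{-w}$ and $-r\log r\le e^w-r(1+w)$ show that \eqref{eq:tangent} holds with
\[
\omega^+=\beta^+(w-1)+\beta^-e^w+q,\qquad\omega^-=\beta^+e^{-w}-\beta^-(1+w)-q.
\]
Since $|w|\le C(1+N/n)$, Lemma \ref{l:prod} applies for large $n$. Put $y^\pm=\beta^\pm-\bar\beta^\pm$ and $Y=|y^+|+|y^-|+|w|$. Taylor expansion gives
\[
\omega^-=\ell_1+\ell_2+O(e^{|w|}Y^3),\qquad\omega^+=-\ell_1-\ell_2+\tfrac12\rho w^2+O(e^{|w|}Y^3),
\]
where
\[
\ell_1=y^+-y^--\rho w,\qquad\ell_2=\tfrac12\bar\beta^+w^2-(y^++y^-)w.
\]
We compute the contribution of each term to the integrand of \eqref{eq:prod}.

The term $\ell_1$ contributes exactly $\E_tU(k-\rho B)$. By Lemma \ref{l:cov}, this equals $\Tr(kA)-\Tr(\rho BA)+O(n^{-1/2})$.

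The term $\frac12\rho w^2$ contributes $\frac12\E_t\la B\rho B,\xi\otimes\xi\ra$. By Lemmas \ref{l:mom} and \ref{l:cov}, up to $O(n^{-1/2})$ this equals $\frac12\Tr(B\rho B(I+A))=\frac12\Tr(\rho BA)$.

The term $\ell_2$ has the form $n^{-1}\la G(x,\cdot,\cdot),\xi\otimes\xi\ra$ with $G$ bounded. Therefore
\[
\int\ell_2(\eta,x)\,(\eta-n\nu_t)(\dd x)=n^{-1/2}\la G,\xi^{\otimes3}\ra.
\]
In the integral against $\eta(\dd x)$ we must evaluate $\ell_2$ at $\eta-\delta_x$, which replaces $\xi$ by $\xi-n^{-1/2}\delta_x$. This changes the result by $n^{-1/2}$ times a polynomial. Hence $\ell_2$ contributes $O(n^{-1/2})$.

The remainders, whether evaluated at $\eta$ or at $\eta-\delta_x$, are bounded by
\[
Cn^{-3/2}e^{CN/n}\Big(1+n^2\big((y^+)^4+(y^-)^4+w^4\big)\Big).
\]
Integrating against $n\nu_t$ or $\eta=n\mu$ gives $n^{-1/2}e^{CN/n}$ times a polynomial. By \eqref{eq:mass} and the Cauchy--Schwarz inequality, its expectation is $O(n^{-1/2})$.

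Adding these contributions and using Lemma \ref{l:op}, we obtain $H^n_t\le\mathcal H_t+Cn^{-1/2}$ for large $n$.

\emph{Lower bound.} Let $a_1,\dots,a_J>-1$ be non-zero eigenvalues of $A_t$, with orthonormal eigenfunctions $e_i$. Since $e_i=a_i^{-1}A_te_i$, we may take the $e_i$ bounded. Set
\[
\Phi:=\frac12\sum_{i=1}^J\frac{a_i}{1+a_i}\la e_i,\xi\ra^2.
\]
By Lemmas \ref{l:mom} and \ref{l:cov}, $\E_t\Phi\to\frac12\sum_ia_i$, and $\E_t\Phi^2$ is bounded in $n$. For $R>0$ we have $\Phi\wedge R\ge\Phi-\Phi^2/R$, so the entropy inequality gives
\[
H_t^n\ge\E_t\Phi-\frac1R\E_t\Phi^2-\log\int e^{\Phi\wedge R}\,\dd\Pi_{n,\nu_t}.
\]
Under $\Pi_{n,\nu_t}$ the vector $(\la e_i,\xi\ra)_{i\le J}$ converges in law to a standard Gaussian vector. The function $e^{\Phi\wedge R}$ of this vector is bounded and continuous. Hence the last integral converges to a limit that is at most $\prod_i(1+a_i)^{1/2}$. Letting $n\to\infty$ and then $R\to\infty$, we get
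\[
\liminf_{n\to\infty}H^n_t\ge\frac12\sum_{i=1}^J\big(a_i-\log(1+a_i)\big).
\]
The supremum over finite families of eigenvalues is $\mathcal H_t$.
\end{proof}

\begin{remark}[Optimality]\label{r:sharp}
By \eqref{eq:A}, as $t\to0$,
\[
\mathcal H_t=\frac{t^2}4\iint\big(k_0(x,y)+k_0(y,x)\big)^2\,\nu_0(\dd x)\,\nu_0(\dd y)+o(t^2).
\]
Under Assumption \ref{a:db} and with $\nu_0=2\gamma$, we have $k_0=-c/2$. Thus $\mathcal H_t>0$ for small $t>0$, unless $c=0$ almost everywhere. Conditioning on $N\ge1$, as in \cite{HT}, does not change the limit, because the empty state is then isolated and has exponentially small probability.

To see the role of $c_*$ in Theorem \ref{t:edp}, let $\gamma$ be Lebesgue measure on $[0,1]$ and $\nu_0=2\gamma$. Partition $[0,1)$ into intervals of lengths $p_i$ proportional to $i^{-2}$. Put $c(x,y)=1$ if $x\ne y$ lie in the same interval, and $c(x,y)=0$ otherwise. Equations \eqref{MF} and \eqref{eq:A} then decouple, and the $i$-th interval behaves like a single interval of length one at time $p_it$. Hence $\mathcal H_t=\sum_i\mathcal H^{(1)}_{p_it}$, where $\mathcal H^{(1)}$ is the limit for that single interval. By the expansion above, $\mathcal H^{(1)}$ has a positive lower bound on some interval $[s_0,2s_0]$. The number of $i$ with $p_it\in[s_0,2s_0]$ grows like $\sqrt t$. Therefore $\mathcal H_t\to\infty$, and no bound uniform in $n$ and $t$ holds in this example.
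\end{remark}

\appendix

\section{Estimates for Poisson measures}\label{s:poisson}

Part (ii) of the next lemma plays the role that the exponential estimates of \cite{JW,LLN} play for a fixed number of particles. The sign matters, since $\int e^{sU(1)}\dd\Pi_{n,\nu}=\infty$ for every $s>0$.

\begin{lm}\label{l:poisson}
Let $\nu\in\Gamma$ be non-zero, and let $\E$ be expectation under $\Pi_{n,\nu}$.
\begin{enumerate}[label=(\roman*)]
\item If $g:\T\to[0,1]$ is measurable, then $\E\exp\big(\frac12h(\la g,\eta\ra\,|\,n\la g,\nu\ra)\big)\le3$.
\item If $G:\T^2\to[0,1]$ is measurable, then $\E\exp\big(-U(G)/(8|\nu|)\big)\le3$.
\item If $G$ is bounded and measurable on $\T^j$ and $1\le r<\infty$, then $\E|\la G,\xi^{\otimes j}\ra|^r\le C\|G\|^r$ for all $n\ge1$. The constant depends only on $j$, $r$ and an upper bound for $|\nu|$.
\end{enumerate}
\end{lm}

\begin{proof}
\emph{(i)} Let $z=\la g,\eta\ra$ and $\bar z=\E z$. We may assume $\bar z>0$. By convexity $e^{sg}-1\le g(e^s-1)$, so $\E e^{sz}\le\exp(\bar z(e^s-1))$ for all real $s$. Chernoff's bound on each side of $\bar z$ gives $\mathbb P(h(z|\bar z)>v)\le2e^{-v}$. Hence
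\[
\E e^{h(z|\bar z)/2}\le1+\int_0^\infty e^{-v/2}\,\dd v=3.
\]

\emph{(ii)} Assign each particle of $\eta$ to $\eta_1$ or $\eta_2$ by a fair coin. Then $\eta_1$ and $\eta_2$ are independent Poisson processes of intensity $n\nu/2$. Put $\tilde\eta_i=\eta_i-n\nu/2$. Averaging over the coins gives
\[
U(G)=\frac4n\,\E\big[\la G,\tilde\eta_1\otimes\tilde\eta_2\ra\,\big|\,\eta\big].
\]
Let $s=1/(2n|\nu|)$, $z(x)=\la G(x,\cdot),\eta_2\ra$, $\bar z=\E z$ and $g=-s(z-\bar z)$. We apply Jensen's inequality and then integrate over $\eta_1$:
\[
\E\exp\Big(-\frac{U(G)}{8|\nu|}\Big)\le\E e^{\la g,\tilde\eta_1\ra}=\E\exp\Big(\frac n2\int(e^g-1-g)\,\dd\nu\Big).
\]
We have $g\le s\bar z\le\frac14$ and $s(z\vee\bar z)\le\frac14+g_-$. Also $e^g-1-g\le g^2$ for $0\le g\le\frac14$, and $e^g\le1/(1-g)$ for $g\le0$. Together with \eqref{eq:h}, this yields
\[
e^g-1-g\le\frac{g^2}{1+g_-}\le2s\,h(z|\bar z).
\]
The exponent is therefore at most $\int\frac12h(z|\bar z)\,\dd\nu/|\nu|$. Jensen's inequality in $x$, followed by (i) for $\eta_2$, gives the bound $3$.

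\emph{(iii)} The joint cumulant of two or more variables $\la g_i,\eta-n\nu\ra$ is $n\int\prod_ig_i\,\dd\nu$. Hence, for product functions $G$,
\[
\E\la G,\xi^{\otimes j}\ra=\sum_\pi n^{|\pi|-j/2}\int G_\pi\,\dd\nu^{\otimes|\pi|}.
\]
Here $\pi$ runs over the partitions of $\{1,\dots,j\}$ without singletons, and $G_\pi$ is obtained by identifying the variables in each block. Both sides are integrals of $G$ against finite signed measures, so the formula extends to all bounded measurable $G$. Since $|\pi|\le j/2$, the sum is at most $C\|G\|$ in absolute value. Applying this to even tensor powers of $G$ proves the claim.
\end{proof}

\end{document}
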